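\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pco}{\pi_{\textnormal{co}}}
\newcommand{\Cy}{C_\ell^{(k)}}
\newcommand{\Cm}{C_\ell^{(k)-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A gap for the codegree Tur\'an density of tight cycles minus an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pco(F)$ of a $k$-graph $F$ is the threshold for the normalised minimum codegree that forces a copy of $F$. Sarkies proved that, for $\ell\ge k+2$, the tight cycle minus an edge $\Cm$ has positive codegree Tur\'an density exactly when $\ell\not\equiv0,\pm1\pmod k$. The known lower bounds, including the later ones of Ma and Rong, can be arbitrarily close to zero.

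We prove that this density is at least $1/5$ whenever it is positive, in every uniformity. For long cycles we then treat all the cases left open by Ma and Rong. When $k$ and $\ell$ are coprime, the density in these cases is exactly $1/3$, except possibly when $\ell\equiv\pm2\pmod k$ and $\gcd(k,6)=1$. When they are not coprime, it is at least $1/4$ and strictly less than $1/3$. We also show that $\pco(\Cy)\ge1/4$ whenever $k\nmid\ell$.
\end{abstract}

\section{Introduction}

A $k$-uniform hypergraph, or $k$-graph, $G$ consists of a vertex set $V(G)$ and a family $E(G)$ of $k$-element subsets, its edges. Tur\'an problems ask how dense $G$ can be if it contains no copy of a given $k$-graph $F$. Here density is measured by the minimum codegree $\delta_{k-1}(G)$, the least number of edges containing a set of $k-1$ vertices. Let $\mathrm{ex}_{\mathrm{co}}(n,F)$ be the maximum of $\delta_{k-1}(G)$ over all $F$-free $k$-graphs $G$ on $n$ vertices. Mubayi and Zhao \cite{MZ} proved the existence of the limit
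\[
\pco(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\mathrm{co}}(n,F)}{n},
\]
which is called the codegree Tur\'an density of $F$.

Lin and Zhou \cite{LZ} recently characterised the $k$-graphs with $\pco(F)=0$; see also the independent work of Ding, Han, Jiang, Lamaison and Liu \cite{DHJLL}. Much less is known about positive values, which can be arbitrarily small by a result of Piga and Sch\"ulke \cite{PS}. We study these values for the following family.

\begin{definition}
For $\ell>k$, the \emph{tight cycle} $\Cy$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. Deleting one edge gives $\Cm$.
\end{definition}

Throughout the paper we write
\[
d=\gcd(k,\ell),\qquad q=k/d.
\]
Extending a theorem of Piga, Sales and Sch\"ulke \cite{PSS} for $k=3$, Sarkies \cite{Sar} proved that if $\ell\ge k+2$, then $\pco(\Cm)=0$ if and only if $\ell\equiv0,\pm1\pmod k$. For the other residues, his constructions give the lower bound $1/q$ when $d>1$, and a bound smaller than $k^{-2}$ when $d=1$.

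The best results since then are those of Ma and Rong \cite{MR}, which build on work of Han, Lo and Sanhueza-Matamala \cite{HLS} and are stated in Theorem \ref{thm:known}. For large $\ell$ they leave three families of cases open.
\begin{itemize}
\item If $d\ge4$ and $\gcd(q,6)=1$, the upper bound is $1/3$ and the lower bound can be arbitrarily small. For example, it is $1/p$ when $k=p^2$ and $d=p$ for a prime $p\ge5$.
\item If $d=1$ and $k$ is even, the upper bound is $1/2$ and the lower bound is at most $1/3$.
\item If $d=1$ and either $\ell\equiv\pm2$ or $3\ell\equiv\pm1,\pm2\pmod k$, the only lower bound is that of Sarkies.
\end{itemize}

Our first result replaces positivity in the theorem of Sarkies by an absolute constant.

\begin{theorem}\label{thm:gap}
Let $k\ge3$ and $\ell\ge k+2$, with $\ell\not\equiv0,\pm1\pmod k$. Then $\pco(\Cm)\ge1/5$. Moreover, $\pco(\Cm)\ge1/4$ unless $\ell\equiv\pm2\pmod k$ and $\gcd(k,6)=1$.
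\end{theorem}

For long cycles we can be more precise.

\begin{theorem}\label{thm:values}
Let $k\ge3$, and let $\ell\not\equiv0,\pm1\pmod k$ be sufficiently large in terms of $k$.
\begin{enumerate}[(i)]
\item If $d>1$ and $q$ is even, then $\pco(\Cm)=1/2$.
\item If $d\ge4$ and $\gcd(q,6)=1$, then $1/4\le\pco(\Cm)<1/3$.
\item If $\ell\equiv\pm2\pmod k$ and $\gcd(k,6)=1$, then $1/5\le\pco(\Cm)\le1/3$.
\item In every other case, $\pco(\Cm)=1/3$.
\end{enumerate}
\end{theorem}

Part (i), the upper bound in (iii), and the cases of (iv) outside the three families above come from \cite{HLS,MR}. The rest is new. In particular, the density is now known for all large $\ell$ when $k$ has the form $2^a3^b$, $2p$ or $3p$ with $p$ prime. Part (ii) shows that the upper bound $1/3$ of Ma and Rong is attained in none of the cases with $d>1$ that they left open. We do not determine the exact values in (ii) and (iii). The strict inequality in (ii) is proved by compactness and comes with no explicit margin.

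The construction behind (ii) also gives an absolute bound for tight cycles.

\begin{corollary}\label{cor:cycle}
If $3\le k<\ell$ and $k\nmid\ell$, then $\pco(\Cy)\ge1/4$.
\end{corollary}

We finish this section with notation and some tools. Section 2 contains the construction giving $1/4$, Section 3 treats the case $d=1$, and Section 4 proves the strict inequality. The results above are deduced in Section 5.

\subsection{Notation and Useful Results}

We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. The \emph{neighbourhood} $N(y)$ of a $(k-1)$-set $y$ is the set of vertices $v$ for which $y+v$ is an edge. The \emph{link} $L(S)$ of a $(k-2)$-set $S$ is the graph on the remaining vertices in which $u$ and $v$ are adjacent when $S+u+v$ is an edge.

The first lemma follows from supersaturation; see \cite{MZ} and \cite[Section 1.1]{Sar}.

\begin{lemma}\label{lem:hom}
The value of $\pco(F)$ is unchanged if all homomorphic copies of $F$ are forbidden.
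\end{lemma}

In the next theorem, (a) is from \cite{HLS}, and (b)--(e) are Theorems 1.1--1.3, 1.6 and 1.7 of \cite{MR}.

\begin{theorem}\label{thm:known}
Let $3\le k<\ell$ and $k\nmid\ell$.
\begin{enumerate}[(a)]
\item If $q$ is even and $\ell\ge2k^2$, then $\pco(\Cy)=1/2$.
\item If $q$ is odd and $\ell\ge20k^2$, then $\pco(\Cy)\le1/3$.
\item Let $\ell\ge20k^2$, and let $G$ be an $n$-vertex $k$-graph with $\delta_{k-1}(G)>n/3$ and no homomorphic copy of $\Cy$. Then $V(G)$ has a partition into two sets of sizes between $n/3$ and $2n/3$, each of which meets every edge in an odd number of vertices.
\item Let $p$ be the least prime factor of $q$, and let $h$ be the least odd integer with $h\ge\max(3,d)$. Then $\pco(\Cy)\ge\max(1/p,1/h)$. If $d>1$, the same bound holds for $\Cm$.
\item If $d=1$, $\ell\not\equiv\pm1,\pm2$ and $3\ell\not\equiv\pm1,\pm2\pmod k$, then $\pco(\Cm)\ge1/3$.
\end{enumerate}
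\end{theorem}

Our constructions rely on the following count, versions of which appear in \cite{Sar,MR}.

\begin{lemma}\label{lem:sums}
Suppose that $f:V(\Cm)\to\Z$ has sum $c$ on every edge.
\begin{enumerate}[(i)]
\item If $d>1$, then $q\mid c$.
\item If $f$ takes values in $\{0,1\}$, then $c\ell\equiv0,\pm1\pmod k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\ell/d$ edges of $\Cy$ whose starting positions lie in a given class modulo $d$ cover every vertex $q$ times. If $d>1$, we can choose a class that avoids the missing edge. Then $c\ell/d=q\sum_vf(v)$, and (i) follows since $\gcd(q,\ell/d)=1$. In (ii), the missing edge has sum $c+\varepsilon$ with $|\varepsilon|\le1$, and summing over all edges of $\Cy$ gives $c\ell+\varepsilon=k\sum_vf(v)$.
\end{proof}

An \emph{ordered edge} is a listing $e=(e(1),\dots,e(k))$ of an edge, with positions read modulo $k$. A \emph{walk of length $m$} is a sequence $e_0,\dots,e_m$ of ordered edges in which consecutive terms differ in at most one position.

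\begin{lemma}\label{lem:walk}
Suppose that $e$ and $e'$ are joined by a walk of length $m\le\ell/k$, and that $e'(i+\ell)=e(i)$ for all $i\not\equiv-1,0\pmod k$. Then there is a homomorphic copy of $\Cm$.
\end{lemma}

\begin{proof}
Concatenate the terms of the walk and then repeat $e'$ indefinitely, obtaining $w_1,w_2,\dots$. Any $k$ consecutive vertices of this sequence form one of the edges of the walk. For $1\le i\le k-2$ we have $w_{\ell+i}=e'(\ell+i)=w_i$. Hence $w_1,\dots,w_\ell$ is the required copy.
\end{proof}

\section{A Construction with Four Parts}

The constructions of \cite{HLS,Sar,MR} start from a labelling of the vertices by a cyclic group whose order may grow with $k$. We label the vertices by the four corners of a square instead.

\begin{proposition}\label{prop:quarter}
If $d>1$ and $q\ge5$ is odd, then $\pco(\Cm)\ge1/4$.
\end{proposition}

\begin{proof}
For $y\in\Z$, let $\|y\|$ be the distance from $y$ to the nearest multiple of $2q$. Define $D\subset\Z^2$ by the following table, in which congruences are modulo $2q$.
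\[
\begin{array}{c|l}
\|y\| & \text{condition for }(x,y)\in D\\ \hline
0 & x\text{ is even and }x\not\equiv0\\
1 & x\equiv0\\
2 & x\not\equiv-2,0,1,3\\
\text{odd and at least }3 & x\equiv1\\
\text{even and at least }4 & x\not\equiv0,1,2
\end{array}
\]
Every square $\{x,x+1\}\times\{y,y+1\}$ meets $D$. Indeed, rows $0$ and $1$ together contain every even value of $x$. Row $2$ omits two consecutive values only at $\{0,1\}$, and both rows next to it contain one of these. A later even row omits two consecutive values only if one of them is $1$, and both rows next to it contain this value.

Call two points of $D$ adjacent if they differ by at most $1$ in each coordinate. Up to translation by $2q\Z^2$ and the reflection $y\mapsto-y$, the components of $D$ are:
\begin{itemize}
\item the points $(x,0)$ with $x$ even and $0<x<2q$;
\item the points $(1,y)$ with $y$ odd and $5\le y\le q$;
\item the pairs $\{(0,1),(-1,2)\}$ and $\{(2,2),(1,3)\}$;
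\item the segments $\{4,\dots,2q-3\}\times\{2\}$ and $\{3,\dots,2q-1\}\times\{y\}$, with $y$ even and $4\le y<q$.
\end{itemize}
Thus on each component one of the forms $x$, $y$, $x+y$, $x-y$ is constant, with a value not divisible by $q$.

Take four parts of size $M$, labelled by the elements of $\{0,1\}^2$. Let a $k$-set be an edge when the sum of the labels of its vertices lies in $D$. Since $D$ meets every unit square, the minimum codegree is at least $M-k+1$. In a copy of $\Cm$, the sums of consecutive edges would be equal or adjacent, so they would all lie in one component of $D$. Applying the corresponding form to the labels contradicts Lemma \ref{lem:sums}(i).
\end{proof}

\section{The Codegree Density in the Coprime Case}

In this section $d=1$ and $\ell\not\equiv\pm1\pmod k$.

\subsection{Lower Bounds}

\begin{proposition}\label{prop:coprime}
If $\ell\equiv\pm2\pmod k$ and $3\nmid k$, then $\pco(\Cm)\ge1/5$. Otherwise $\pco(\Cm)\ge1/3$.
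\end{proposition}

We use the families of types of Ma and Rong \cite{MR}. As in \cite{Sar,MR}, we start from a family given by a congruence, and replace the few types that could support a copy of $\Cm$.

\begin{proof}
Let $t<s$ be the two solutions of $c\ell\equiv\pm1\pmod k$ with $0<c<k$. Then $t+s=k$, $\gcd(t,s)=1$ and $t\ge2$. Put $Z=\{0,t,s,k\}$.

Given $m$ parts of equal size, the \emph{type} of a set is the vector of its intersection sizes with the parts. Two types are \emph{adjacent} if one arises from the other by moving one vertex to another part. Suppose that a family $\mathcal T$ of types of $k$-sets has the following properties:
\begin{enumerate}[(1)]
\item every type of a $(k-1)$-set extends to a member of $\mathcal T$;
\item on each component of $\mathcal T$, some coordinate has a constant value outside $Z$.
\end{enumerate}
The $k$-sets with types in $\mathcal T$ then form a $\Cm$-free $k$-graph by Lemma \ref{lem:sums}(ii), and so $\pco(\Cm)\ge1/m$. Call a type \emph{bad} if all its coordinates lie in $Z$. The nonzero coordinates of a bad type are either $k$ alone, or $t$ and $s$.

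Multiplying the congruences in Theorem \ref{thm:known}(e) by $t$ shows that it applies unless $s-t\in\{1,3\}$ or $t=3$. This leaves four cases. In the first three we take $m=3$ and record a type by its first two coordinates. Then (1) asks that $\mathcal T$ meet every triple of types $\{(x,y),(x+1,y),(x,y+1)\}$, and adjacent types differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. We start from
\[
\Lambda=\{(x,y):x\equiv y\!\!\pmod3\},
\]
which satisfies (1) and has no two adjacent members. In each case below, every triple that loses a type gains a new one, so (1) is preserved.

\medskip\noindent\textbf{Case 1: $s=t+1$ and $3\mid k$.}
Here $k\ge9$ and $\Lambda$ is symmetric in the three coordinates. Its bad members are the three types with a coordinate equal to $k$. Replace $(0,0)$ by $(1,0)$, which creates the component $\{(1,0),(1,1)\}$, and treat the other two symmetrically. Since $1\notin Z$, property (2) holds.

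\medskip\noindent\textbf{Case 2: $t=3$ and $s\ge5$.}
The bad members of $\Lambda$ are $(0,0)$, $(3,0)$ and $(0,3)$. Delete these and $(1,1)$, and add $(1,0)$, $(0,2)$, $(2,1)$, $(4,0)$ and $(0,4)$. The components containing new types are
\[
\{(1,0)\},\quad\{(0,2)\},\quad\{(2,1),(2,2)\},\quad\{(4,0),(4,1)\},\quad\{(0,4),(1,4)\}.
\]
Since $1,2,4\notin Z$, property (2) holds.

\medskip\noindent\textbf{Case 3: $s=t+3$.}
Now $3\nmid t$. Write $[i,j]$ for $(t+i,t+j)$, so that $i+j\le3$ for every type. The bad members of $\Lambda$ are $(0,0)$, $[0,3]$ and $[3,0]$. Replace $(0,0)$ by $(1,0)$ as before. Delete $[0,3]$, $[3,0]$ and $[1,1]$, and add $[1,2]$, $[0,2]$, $[2,0]$, $[4,-1]$ and $[-1,4]$. Apart from $\{(1,0),(1,1)\}$, the components containing new types are
\[
\{[1,2],[0,2],[-1,2]\},\quad\{[2,0],[2,-1]\},\quad\{[4,-1],[4,-2]\},\quad\{[-1,4],[-2,4]\}.
\]
Since $1,t+2,t+4\notin Z$, property (2) holds.

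\medskip\noindent\textbf{Case 4: $s=t+1$ and $3\nmid k$.}
This is the exceptional case of the proposition. Take five parts labelled by $\Z/5\Z$, and write types as multisets of labels. The family $\Lambda$ of types with label sum $0$ satisfies (1) and has no two adjacent members. We replace its bad members as follows.
\begin{itemize}
\item Replace $a^k$ by $a^{k-1}(a+1)$. The only other neighbour of this type in $\Lambda$ is $a^{k-2}(a+1)(a-1)$. The label $a+1$ occurs once in both.
\item For $a^sb^t$ with $a\ne b$, put $c=2a-b$ and $c'=2b-a$, so that $a,b,c,c'$ are distinct. Replace $a^sb^t$ by $a^tb^tc$ and $a^{s+1}b^{t-1}$. The other neighbours of the first in $\Lambda$ are $a^{t-1}b^{t+1}c$ and $a^tb^{t-1}cc'$, and $c$ occurs once in all three. The other neighbour of the second is $a^{s+1}b^{t-2}c'$, and $a$ occurs $s+1$ times in both.
\end{itemize}
These changes preserve (1). Since $1,s+1\notin Z$, property (2) holds provided that components arising from different bad types do not merge.

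Such a merger requires the two bad types to be at distance at most $4$. The types $a^sb^t$ and $b^sa^t$ cannot both lie in $\Lambda$, so distinct bad members have distinct supports and are at distance at least $t$. This settles $t\ge5$, and $t=4$ is excluded by $3\nmid k$. If $t=2$, the bad members are the types $a^5$, which are at distance $5$. If $t=3$, they are $0^7$ and $a^4(2a)^3$ with $a\ne0$. These are at distance at least $4$, so no two new types are adjacent. Also, each of the listed neighbours in $\Lambda$ determines $a$ through its multiplicities, so no neighbour is shared.
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:upper}
If $\ell\ge20k^2$, then $\pco(\Cm)\le1/3$.
\end{proposition}

\begin{proof}
Let $n$ be large, and suppose that an $n$-vertex $k$-graph with minimum codegree greater than $n/3$ has no homomorphic copy of $\Cm$. Let $A\cup B$ be the partition from Theorem \ref{thm:known}(c). Then $k$ is even, so the solution $0<r<k$ of $r\ell\equiv-1\pmod k$ is odd. Put $J=\{\ell,2\ell,\dots,r\ell\}\subset\Z/k\Z$. Call a tuple of distinct vertices \emph{proper} if its entries in $A$ occupy exactly the positions $J$.

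A proper tuple on the positions $1,\dots,k-1$ has all its neighbours in $B$, and it has more than $|B|/2$ of them. So any two such tuples have a common neighbour. We can therefore change one of the first $k-1$ entries of a proper ordered edge to any new vertex of the same part, by a walk of length $2$. Passing through a tuple disjoint from both, we see that any two proper ordered edges are joined by a walk of length at most $4k$.

Take a proper ordered edge $e$. Reorder it by setting $e'(i+\ell)=e(i)$ for $i\not\equiv-1,0$, together with $e'(\ell)=e(-1)$ and $e'(\ell-1)=e(0)$. By the choice of $J$, the tuple $e'$ is proper. Lemma \ref{lem:walk} gives a contradiction, and Lemma \ref{lem:hom} completes the proof.
\end{proof}

\section{Codegree Densities below \texorpdfstring{$1/3$}{1/3}}

\begin{proposition}\label{prop:strict}
If $d\ge4$, $q>1$, $\gcd(q,6)=1$ and $\ell\ge k(2k+1)4^k$, then $\pco(\Cm)<1/3$.
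\end{proposition}

Throughout this section we assume these hypotheses, so that $q\ge5$ and $k\ge4q$, and we suppose for a contradiction that $\pco(\Cm)\ge1/3$.

We work in a limit of extremal $k$-graphs. There, a disconnected link with a bipartite component divides the vertices into three equal parts. We follow the resulting three-part structure and show that the relevant links occur only at $(k-2)$-sets lying almost entirely inside one of at most three special sets. Away from these sets a parity argument, in the spirit of Theorem \ref{thm:known}(c), gives the contradiction.

\subsection{Preliminaries}

In a $k$-graph on $\N$, a set of vertices is \emph{definable from} a finite set $W$ if it is given by a first-order formula in equality and the edge relation, with parameters in $W$. We write $\mu$ for natural density. The limit we need is the standard exchangeable one; see \cite{DJ} for the case of graphs.

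\begin{lemma}\label{lem:limit}
There is a $k$-graph $\Gamma$ on $\N$ with no homomorphic copy of $\Cm$ such that:
\begin{enumerate}
\item[\textnormal{(D1)}] every definable set has a density, and $\mu(N(y))\ge1/3$ for every $(k-1)$-set $y$;
\item[\textnormal{(D2)}] a set of density zero which is definable from $W$ is contained in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hom}, there are $n$-vertex $k$-graphs $G_n$ with no homomorphic copy of $\Cm$ and with $\delta_{k-1}(G_n)\ge(1/3-o(1))n$. Pull $G_n$ back along a uniformly random map $\N\to V(G_n)$. By compactness, a subsequence of these random $k$-graphs converges in distribution to a random $k$-graph $\Gamma$. Its law is invariant under permutations of $\N$, and almost surely it has no homomorphic copy of $\Cm$.

Fix a formula with parameter set $W$. Its truth values at the vertices outside $W$ form an exchangeable sequence, which by de Finetti's theorem is a mixture of i.i.d.\ sequences. So almost surely the sequence has a density, and is identically false if that density is zero.

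Fix also a $(k-1)$-set $y$ and $\varepsilon>0$. Chebyshev's inequality, applied before taking the limit, shows that $N(y)$ contains fewer than $(1/3-\varepsilon)M$ of the first $M$ vertices outside $y$ with probability $O(\varepsilon^{-2}M^{-1})$. Hence $\mu(N(y))\ge1/3$ almost surely. There are only countably many conditions, so some outcome satisfies them all.
\end{proof}

From now on we work in $\Gamma$. If two ordered edges are joined by a walk, they are joined by one of length less than $(2k+1)4^k$. To see this, take every $(2k+1)$th term of a shortest walk. The balls of radius $k$ about these terms are disjoint. Choose $u_i$ uniformly from $\{1,\dots,M_i\}$, where $M_1\ll\dots\ll M_k$. Replacing entries one at a time, we see from (D1) that $(u_1,\dots,u_k)$ lies in any given one of these balls with probability at least $4^{-k}$. So there are at most $4^k$ balls. We may therefore apply Lemma \ref{lem:walk} without regard to length.

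The permutations of an edge $e$ that can be realised by a walk form a group. The use of this group goes back to Sankar \cite{San}. For $u,v\in e$, write $u\sim v$ if $u=v$ or the transposition of $u$ and $v$ lies in the group. This is an equivalence relation, and we call its classes the \emph{blocks} of $e$. The group permutes the blocks and contains every permutation that preserves each block. We use three further facts.
\begin{enumerate}
\item[(B1)] If $e$ and $e-u+u'$ are edges, they have the same blocks, with $u'$ in place of $u$.
\item[(B2)] If $e=S+u+v$ and $u\not\sim v$, then the component of $uv$ in $L(S)$ is bipartite. In particular $N(e-u)\cap N(e-v)=\emptyset$, so an edge has at most three blocks.
\item[(B3)] No edge has all its block sizes divisible by $q$. In particular, every edge has at least two blocks.
\end{enumerate}
Fact (B1) is immediate. For (B2), an odd cycle in the component would give a walk exchanging $u$ and $v$. For (B3), we could otherwise order the edge so that each coset of $\langle\ell\rangle\le\Z/k\Z$ is occupied by vertices of one block, and apply Lemma \ref{lem:walk} to its shift by $\ell$.

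\begin{definition}
A $(k-2)$-set $S$ is \emph{split} if some edge $S+u+v$ has $u\not\sim v$. It is \emph{critical} if it is split and $L(S)$ is disconnected.
\end{definition}

\begin{lemma}\label{lem:critical}
The link of a critical set is the disjoint union of a complete bipartite graph and a clique. The two sides and the clique each have density $1/3$.
\end{lemma}

\begin{proof}
Take any $u$ and $v$ on opposite sides of the bipartite component given by (B2), and any $w$ outside it. Their neighbourhoods in $L(S)$ are disjoint. So each has density $1/3$, and by (D2) they cover all vertices outside $S+u+v+w$. Varying $u$, $v$ and $w$ gives the result.
\end{proof}

A \emph{frame} is a finite set $W$ together with a partition of $\N\setminus W$ into \emph{parts} $A,B,C$ of density $1/3$, each definable from $W$. While a frame is fixed, equalities such as $N(y)=A$ refer only to vertices outside $W\cup y$. The letters $a,b,c$ denote vertices of $A,B,C$ respectively. By (D1) and (D2), \emph{a neighbourhood that meets two parts in finite sets equals the third part}.

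A critical set has \emph{pattern} $(AB,C)$ if its link outside $W$ consists of the complete bipartite graph between $A$ and $B$ and the clique on $C$. By Lemma \ref{lem:critical}, every critical set has a pattern in some frame.

A \emph{home} of a vertex $x$ is a part which has an intersection of positive density with every set that contains $x$ and is definable without using $x$ as a parameter. Every vertex has a home, since otherwise the intersection of three such sets would contradict (D2). The only home of a vertex outside $W$ is its own part. We fix one home for each vertex. Since $x\in N(e-x)$, fact (B2) gives the following rule.
\begin{enumerate}
\item[(H)] If $x$ and $u$ lie in an edge $e$ and $N(e-u)$ contains the home of $x$, then $x\sim u$.
\end{enumerate}

\begin{lemma}\label{lem:two}
Suppose that $S+a+b$ is an edge with $a\not\sim b$ for all $a,b$, and that $L(S)$ has no edges between $A$ and $C$. Then either $S$ is critical with pattern $(AB,C)$, or $N(S+c)=B$ for all $c$.
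\end{lemma}

\begin{proof}
If $L(S)$ is disconnected, use Lemma \ref{lem:critical} and (D2). Otherwise it is bipartite. A vertex $c$ on the side of $B$ would have neighbourhood $C$. Any other vertex of $C$ would then have $c$ as its only neighbour in $C$, contrary to (D2). So $C$ lies on the side of $A$, and $N(S+c)=B$ for all $c$.
\end{proof}

The next lemma usually allows us to replace a vertex of a critical set by any vertex of its home. Let $S$ be critical with pattern $(AB,C)$. A vertex $x\in S$ with home $A$ is \emph{exceptional} if, for some $a\in A\setminus S$, the set $S-x+a$ fails to be critical with this pattern. We make the symmetric definition for vertices with home $B$.

\begin{lemma}\label{lem:exceptional}
If $x\in S$ is exceptional with home $A$, then:
\begin{enumerate}[(i)]
\item $S-x+a+b+c$ is an edge for some $a,b,c$;
\item in every edge $S+c+c'$, the vertex $x$ and the vertices with home $B$ form a block;
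\item no other vertex of $S$ has home $A$;
\item at most $q-2$ vertices of $S$ have a home other than $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=S-x$. In an edge $S+a+b$ we have $x\sim a\not\sim b$ by (H), so $N(T+a+b)$ avoids $B$. If (i) fails, then $N(T+a+b)=A$ for all $a,b$. Apply Lemma \ref{lem:two} to $T+a$, with $A$ and $B$ exchanged. As $x$ is exceptional, we get $N(T+a+c)=A$ for some $a,c$. But the complement of this neighbourhood contains $x$ and is definable without $x$, contrary to the definition of a home. This proves (i).

Fix $a,b,c$ as in (i). By (B1) we have $c\sim a\not\sim b$ in $T+c+a+b$. In $L(T+c)$, the vertex $x$ has neighbourhood $C$. If $x$ were outside the component of $ab$, then Lemma \ref{lem:critical} would give $N(T+c+c')=C$ outside $W+x$. This is impossible, since that neighbourhood contains $x$, whose home is $A$. So $xc'$ and $ab$ lie in one component. As $c\sim c'$ in $S+c+c'$, the vertex $c'$ is on the side of $a$. Hence there are walks
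\begin{equation}\label{eq:walk}
(T,x,a,b)\longrightarrow(T,c,a,b)\longrightarrow(T,c,c',x).
\end{equation}
Let $X$ and $Y$ be the blocks of $a$ and $b$ in $S+a+b$. By (H), the vertices of $T$ with home $A$ lie in $X$ and those with home $B$ lie in $Y$. Those with home $C$ are equivalent to $c$ in $S+c+c'$, so they lie in $X$ by \eqref{eq:walk}. Thus there are no other blocks, and $Y-b+x$ is a block of $S+c+c'$. This proves (ii).

Suppose that $x'\in T$ has home $A$. Then $x'\sim c$ in $e=S+c+c'$, so by (ii) the vertex $x'$ is not exceptional. Hence $N(e-x')\supseteq A$, and (H) gives $x\sim x'\sim c$. This contradicts (ii) and proves (iii).

For (iv) we must show that $|X|<q$. Otherwise, by (B3), we can write $|Y|=jq+r$ with $0<r<q$ and $j\le d-2$. Let $J\subset\Z/k\Z$ consist of $0,-\ell,\dots,-(r-1)\ell$ together with $j$ cosets of $\langle\ell\rangle$ that contain neither $0$ nor $-1$. Order $S+a+b$ as $e$, so that $Y$ occupies $J$ and
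\[
e(0)=b,\qquad e(-1)=a,\qquad e(-r\ell)=x.
\]
Put $e'(i+\ell)=e(i)$ for $i\not\equiv-1,0$, and place $c$ and $c'$ in the two remaining positions of $e'$. Then $Y-b+x$ occupies $J$ in $e'$. So \eqref{eq:walk}, followed by a permutation within blocks, gives a walk from $e$ to $e'$. This contradicts Lemma \ref{lem:walk}.
\end{proof}

\subsection{Complete Types}

Fix a frame. A set outside $W$ has \emph{type} $(\alpha,\beta,\gamma)$ if it has $\alpha$, $\beta$ and $\gamma$ vertices in $A$, $B$ and $C$. Given a set $T$ and a type $\tau$, we say that $T+\tau$ is \emph{complete} if $T\cup f$ is an edge for every $f$ of type $\tau$ disjoint from $T$. By (B1) these edges all have the same block structure, and by (H) the vertices of $f$ in any one part lie in one block. A part represented in $\tau$, say $A$, is \emph{pure} if $N((T\cup f)-a)=A$ for all such $f$ and all $a\in f\cap A$. We omit $T$ when it is empty.

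\begin{definition}
A type is \emph{good} if it is complete and has a pure part. A set $A$ is a \emph{corner} if, in some frame with first part $A$, the type $(k-1,1,0)$ is complete with $A$ pure. We identify corners that differ by a finite set.
\end{definition}

\begin{lemma}\label{lem:corners}
Distinct corners have finite intersection. In particular, there are at most three corners.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be corners with infinite intersection, and let $B$ and $B'$ be the second parts of their frames. Take a $(k-2)$-set $S\subset A\cap A'$. It is split by (B3). Up to finite sets, one bipartite component of $L(S)$ has $A\cup A'$ on one side and $B\cup B'$ on the other. If the corners are distinct, then $\mu(A\cup A')>1/3$, and so $\mu(B\cap B')>0$. A vertex of $B\cap B'$ has neighbourhood equal to both $A$ and $A'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:move}
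Let $(\alpha,\beta,\gamma)$ be good, with $\alpha,\beta\ge1$. Then either $(\alpha-1,\beta-1,\gamma+2)$ is good, or the following holds, possibly after exchanging $A$ and $B$. The vertices in $B$ form a block; if $\alpha\ne2$, then $(\alpha-1,\beta,\gamma+1)$ is good; and if $\alpha=2$, then $(0,\beta+2,\gamma)$ is complete with $B$ pure.
\end{lemma}

\begin{proof}
If no edge has type $(\alpha-1,\beta,\gamma+1)$ or $(\alpha,\beta-1,\gamma+1)$, then every set of type $(\alpha-1,\beta-1,\gamma+1)$ has neighbourhood $C$, and the first alternative holds. So suppose, by symmetry, that some edge has type $(\alpha-1,\beta,\gamma+1)$.

If $\gamma\ge1$, then by (B2) the vertices in $A$ and $C$ share a block in the type $(\alpha,\beta,\gamma)$. By (B3) those in $B$ form a block, and by (B2) the part $B$ is pure. If $\gamma=0$, then the vertices in $B$ form a block by (B3), and $B$ is pure because $A$ is not.

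Thus Lemma \ref{lem:two} applies to every set $S$ of type $(\alpha-1,\beta-1,\gamma)$. Call $S$ \emph{full} if its second alternative holds. At least one $S$ is full. Suppose that $T+x$ is critical and $T+x'$ is full, where $x$ and $x'$ lie in the same part. This part is not $C$, since $N(T+x+x')$ would equal both $C$ and $B$. So $x$ is exceptional. The part is not $B$, by Lemma \ref{lem:exceptional}(i) and the purity of $B$. Hence it is $A$, and $\alpha=2$ by Lemma \ref{lem:exceptional}(iii).

If $\alpha\ne2$, it follows that every $S$ is full, so $(\alpha-1,\beta,\gamma+1)$ is good. If $\alpha=2$, there is $x\in A$ such that every $S$ containing $x$ is full. Then $x+(1,\beta,\gamma)$ and $x+(0,\beta,\gamma+1)$ are complete, and in both $x$ is outside the block of the vertices in $B$. By (B2), replacing $x$ by a vertex of $B$ never gives an edge. Hence every set of type $(0,\beta+1,\gamma)$ has neighbourhood $B$, as required.
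\end{proof}

By (B2), the first step of this proof also shows the following.
\begin{enumerate}
\item[($*$)] If $(\alpha,\beta,\gamma)$ is complete, all its coordinates are positive, and the vertices in $A$ form a block, then $(\alpha+2,\beta-1,\gamma-1)$ is complete.
\end{enumerate}
Call a triple $(\alpha,\beta,\gamma)$ with $\alpha\ge1$ and sum $k-1$ an \emph{$A$-wall} if $(\alpha,\beta+1,\gamma)$ and $(\alpha,\beta,\gamma+1)$ are both complete. Walls for the other parts are defined symmetrically.

\begin{lemma}\label{lem:wall}
If $(\alpha,\beta,\gamma)$ is an $A$-wall, then $\min(\beta,\gamma)\le q-2$. If moreover $|\beta-\gamma|\le1$, then $\beta=\gamma$, the part $A$ is a corner, and $k-\alpha\le q-2$.
\end{lemma}

\begin{proof}
By (H), in both complete types the vertices in $B\cup C$ lie in one block. So the blocks have sizes $\alpha$ and $k-\alpha$, and $q\nmid\alpha$ by (B3). If $\beta,\gamma\ge1$, then ($*$) shows that $(\alpha+2,\beta-1,\gamma-1)$ is again an $A$-wall. Hence $q\nmid\alpha+2j$ for $0\le j\le\min(\beta,\gamma)$. As $q$ is odd, the first assertion follows.

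If $|\beta-\gamma|=1$, we reach the wall $(k-2,1,0)$ or $(k-2,0,1)$. Then ($*$) makes $(k,0,0)$ complete, contrary to (B3). If $\beta=\gamma$, we reach the wall $(k-1,0,0)$, so $A$ is a corner by (B2). On the way, every odd number up to $k-\alpha=2\beta+1$ occurs as a block size of an edge with two blocks. None of these numbers is $q$, so $k-\alpha\le q-2$.
\end{proof}

\begin{lemma}\label{lem:good}
For every good type there is a part which is a corner, and outside which the type has at most $q-2$ vertices.
\end{lemma}

\begin{proof}
We first show that no good type $\tau$ has all its coordinates at least $q$. Put
\[
v_A=(2,-1,-1),\qquad v_B=(-1,2,-1),\qquad v_C=(-1,-1,2).
\]
If $(\alpha,\beta,\gamma)$ is good with $\alpha,\beta\ge q$ and $\gamma\ge q-1$, then the second alternative of Lemma \ref{lem:move} would give a wall forbidden by Lemma \ref{lem:wall}. So adding $v_C$ gives a good type. The symmetric statements hold for $v_A$ and $v_B$.

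Since $3\nmid q$, we can choose $\sigma$ among
\[
q(2,1,d-3),\qquad q(1,2,d-3),\qquad q(1,1,d-2)
\]
so that the coordinates of $\sigma-\tau$ are congruent to each other modulo $3$. Since $d\ge4$, every coordinate of $\sigma$ is at least $q$. After renaming the parts so that the first coordinate of $\sigma-\tau$ is smallest, $\sigma-\tau$ is a nonnegative integer combination of $v_B$ and $v_C$.

Add these vectors to $\tau$ one at a time. The first coordinate stays at least $q$. If the second coordinate drops to $q-1$, then a copy of $v_B$ must remain, and we use it next. We treat the third coordinate in the same way. Every step is then one of those permitted above, so $\sigma$ is good. This contradicts (B3).

Now we prove the lemma for a good type $(\alpha,\beta,\gamma)$ by induction on $\alpha^2+\beta^2+\gamma^2$. Assume $\alpha\ge\beta\ge\gamma$. Then $\beta\ge1$ by (B3), and $\gamma\le q-1$ by the above. Hence $\alpha+\beta-2\gamma\ge8$ and $\alpha\ge\gamma+4$. Apply Lemma \ref{lem:move}.

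Suppose that it gives the good type $(\alpha-1,\beta-1,\gamma+2)$, or $(\alpha-1,\beta,\gamma+1)$, or $(\alpha,\beta-1,\gamma+1)$ with $\beta\ge\gamma+2$. The sum of squares has decreased, so the lemma holds for the new type. Its corner must be $A$, because $\alpha-1>q-2$. The lemma follows for the original type.

Otherwise the vertices in $A$ form a block. If $\beta\ne2$, then $(\alpha,\beta-1,\gamma)$ is an $A$-wall with $|\beta-1-\gamma|\le1$, and Lemma \ref{lem:wall} applies. If $\beta=2$, then $(k-\gamma,0,\gamma)$ is complete with $A$ pure. Here $\gamma=0$ contradicts (B3). If $\gamma=2$, then $(k-2,1,1)$ is also complete by ($*$), so $(k-2,0,1)$ is an $A$-wall, contrary to Lemma \ref{lem:wall}. Thus $\gamma=1$, so $A$ is a corner and $\beta+\gamma=3\le q-2$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $S$ be critical with pattern $(AB,C)$. Then some part is a corner and is the home of all but at most $q-2$ vertices of $S$.
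\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ count the vertices of $S$ with homes $A,B,C$. We use induction on $\max(\alpha,\beta,\gamma)$. If some critical set with this pattern and these counts has an exceptional vertex $x$, we may take $S$ to be that set and $x$ to have home $A$. We call this the exceptional case. In it, $\alpha=1$ and $\beta\ge k-q$ by Lemma \ref{lem:exceptional}. In either case, enlarge $W$ to contain $S$, keeping the homes.

Replace the vertices of $S$ with home $A$ or $B$, other than $x$, one at a time by arbitrary vertices of their homes. None of them is exceptional when it is replaced; in the exceptional case this follows from Lemma \ref{lem:exceptional}(iii). Adding two vertices of $C$, we obtain a complete family $T+\tau$ with $C$ pure. Here $T$ consists of the vertices of $S$ with home $C$, together with $x$ in the exceptional case. We may assume that $\beta\ge1$ and that the vertices in $B$ and in $C$ lie in different blocks. In the exceptional case this is Lemma \ref{lem:exceptional}(ii). Otherwise it follows from (H) and (B3), after possibly exchanging $A$ and $B$.

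Let $z\in T$ have home $C$, and let $e$ be an edge of the family. We claim that $N(e-z)=C$. Take $b,c\in e$ and apply Lemma \ref{lem:two} to $S_1=e-b-c$. If $S_1$ is critical with pattern $(BC,A)$, then $z$ is not exceptional in it, since $S_1$ has another vertex with home $C$. So $S_1-z+c$ has the same pattern, and $N(e-z)=C$. Otherwise $N(e-b)\supseteq A\cup B$. Since $z\sim c\not\sim b$, we again get $N(e-z)=C$.

We may therefore remove $z$ from $T$ and add one to the last coordinate of $\tau$, keeping the family complete and $C$ pure. Do this for every such $z$. Outside the exceptional case we find that $(\alpha,\beta,\gamma+2)$ is good, and Lemma \ref{lem:good} finishes the proof.

In the exceptional case, $x+(0,\beta,\gamma+2)$ is complete with $C$ pure, and it remains to show that $B$ is a corner. Apply Lemma \ref{lem:two} to the sets $e-b-c$ once more. If one of them is critical, its counts are $(1,\beta-1,\gamma+1)$. As $\beta-1>q-2$, induction shows that $B$ is a corner. If none is critical, then $x+(1,\beta-1,\gamma+2)$ is also complete. In both families $x$ is outside the block of the vertices in $C$, so by (B2) it cannot be replaced by a vertex of $C$. Hence every set of type $(0,\beta-1,\gamma+3)$ has neighbourhood $C$. So $(0,\beta-1,\gamma+4)$ is good, and $B$ is a corner by Lemma \ref{lem:good}.
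\end{proof}

\subsection{Proof of Proposition \ref{prop:strict}}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
By Lemma \ref{lem:corners}, we can fix pairwise disjoint representatives of the corners, definable from a finite set $W_0$. All vertices below are chosen outside $W_0$. Call a $(k-2)$-set \emph{central} if it has at least $q-1$ vertices outside each corner. A vertex outside a corner cannot have that corner as its home. So by Lemma \ref{lem:near}, no central set is critical.

It follows that if a central set $S$ is split, then $L(S)$ is connected. By (B1), every edge $S+u+v$ then has $u\not\sim v$, and all these edges induce the same relation $\sim$ on $S$.

If $x$ lies in one or more given edges, a \emph{twin} of $x$ is a new vertex that can replace $x$ in each of them and lies in the same corners as $x$. Twins exist by (D2).

\begin{claim}\label{claim:square}
Let $S$ be central and split. Then every edge containing $S$ has two blocks. Moreover, let $x,x'\in S$ and $w\notin S$, and suppose that $S-x+w$ and $S-x'+w$ are central. Then $x\sim x'$ if and only if both or neither of these two sets are split.
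\end{claim}

\begin{proof}[Proof of claim]
Suppose that $S=T+x$ and that $x,u,v$ lie in three different blocks of $S+u+v$. Let $z$ be a twin of $x$. We may assume that $z$ is on the side of $u$ in $L(S)$; let $z'$ be a neighbour of $z$ there. There are walks
\[
(T,z,u,v)\longrightarrow(T,x,u,v)\longrightarrow(T,x,z,z').
\]
As $T+z$ is central and split, its link is connected, so we can continue to $(T,u,z,v)$ or to $(T,v,z,u)$. The first gives $z\sim u$. The second permutes the three blocks cyclically while fixing the vertices of $T$. Both are impossible.

For the second assertion, extend $S+w$ to an edge by a vertex $w'$. Then $S-x+w$ is split exactly when $x\not\sim w'$, and likewise for $x'$. Since there are two blocks, the assertion follows.
\end{proof}

Call an edge \emph{spread} if it has at least $q+2$ vertices outside each corner. Every $(k-2)$-set sharing at least $k-3$ vertices with a spread edge is central. By (B3) and Claim \ref{claim:square}, a spread edge has two blocks.

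\begin{claim}\label{claim:descent}
Let $e$ be a spread edge with blocks $X$ and $Y$, where $|X|\ge q+2$, and let $u,u'\in X$ be distinct. Then some edge containing $e-u-u'$ has two blocks, one of which is $X-u-u'$.
\end{claim}

\begin{proof}[Proof of claim]
Put $S=e-u-u'$. Take $v\in Y$ and a twin $v'$ of $v$, and extend $S+v'$ to an edge $e'=S+v'+w$. Every $(k-2)$-set considered below shares at least $k-3$ vertices with $e$, or arises from such a set by replacing a vertex with its twin. So all of them are central.

The sets $S$ and $S-v+v'$ are not split, since both extend to edges by $u\sim u'$. Hence $v'\sim w$ and $v\sim w$ in $e'$. For $z\in Y-v$, apply Claim \ref{claim:square} to $e-u-z$, with the vertices $v\not\sim u'$ and the new vertex $v'$. As $e-u-z-v+v'$ is split, $S-z+v'$ is not, and so $z\sim w$. Thus $Y+v'+w$ lies within one block of $e'$.

By (B3), some $z\in X-u-u'$ has $z\not\sim w$. Then $e'-z-w$ is split, so $e'$ has two blocks. Suppose that another $z'\in X-u-u'$ has $z'\sim w$. Let $z''$ be a twin of $z'$ for both $e$ and $e'$, and put $R=S-z+z''$. Apply Claim \ref{claim:square} to $e'-z-w$, with $z'\sim v'$ and the new vertex $z''$. It shows that $R$ is split.

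On the other hand, apply Claim \ref{claim:square} to $e-z-v$, with $z'\sim u$ and the new vertex $z''$. It shows that $S_1=e-z-v-u+z''$ is split. In an edge extending $e-z-v+z''$, neither $z''$ nor $u$ is equivalent to the added vertex, so $z''\sim u\sim u'$. Now apply Claim \ref{claim:square} to $S_1$, with $z''\sim u'$ and the new vertex $v$. Since $S_1-z''+v=e-z-u$ is not split, neither is $S_1-u'+v=R$. This contradiction proves the claim.
\end{proof}

Choose a $(k-1)$-set with at most $\lceil(k-1)/2\rceil$ vertices in each corner, and extend it to an edge $e$. This edge is spread, and one of its blocks $X$ has size at least $k/2\ge2q$. As $q$ is odd, the sequence $|X|,|X|-2,|X|-4,\dots$ reaches a positive multiple of $q$, and all earlier terms are at least $q+2$.

Apply Claim \ref{claim:descent} repeatedly until this multiple is reached. It remains to check that the edges can be kept spread until the last step, which is automatic if there are no corners. Otherwise let $D$ be a corner containing the most vertices of the current edge, and choose as many of $u,u'$ as possible from $D$. If both lie in $D$, the number of vertices outside $D$ does not decrease. If not, then $X-u-u'$ avoids $D$, and it has at least $q+2$ vertices unless this is the last step. For every other corner, the new edge has at least $k/2-2\ge q+2$ vertices outside it.

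We end with an edge whose two block sizes are divisible by $q$, contrary to (B3).
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:gap} and Corollary \ref{cor:cycle}]
Suppose first that $d>1$. If $2$ or $3$ divides $q$, then Theorem \ref{thm:known}(d) gives $\pco(\Cm)\ge1/3$. Otherwise Proposition \ref{prop:quarter} gives $\pco(\Cm)\ge1/4$. As $\pco(\Cy)\ge\pco(\Cm)$, both statements follow. If $d=1$, the theorem follows from Proposition \ref{prop:coprime}, since $\ell\equiv\pm2\pmod k$ forces $k$ to be odd, and the corollary follows from Theorem \ref{thm:known}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Part (i) follows from Theorem \ref{thm:known}(a) and (d), and part (ii) from Propositions \ref{prop:quarter} and \ref{prop:strict}. Part (iii) and the case $d=1$ of part (iv) follow from Propositions \ref{prop:coprime} and \ref{prop:upper}. In the remaining cases $d>1$, $q$ is odd, and either $3\mid q$ or $d\le3$. These follow from Theorem \ref{thm:known}(b) and (d).
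\end{proof}

\end{document}
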